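\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Maj}{\mathsf{Maj}}
\DeclareMathOperator{\Par}{\mathsf{Par}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\F}{\mathcal{F}}

\title{On the Uselessness of Random Promises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean predicate $A$ is promise-useless if no non-trivial relaxation $B$ makes $\PCSP(A,B)$ tractable. Austrin, H\aa stad and Martinsson proved that, assuming $\mathrm{P}\ne\mathrm{NP}$, a random $k$-ary predicate with $\omega(k\cdot 2^{5k/6})$ satisfying assignments is promise-useless with high probability, whether or not negations and constants are allowed. We give a simpler proof, which needs only $\omega(k\cdot 2^{k/3})$ satisfying assignments.

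The proof consists of one second moment estimate and one gadget reduction from 1-in-3-SAT. It uses only functions of three variables and no general theory of promise problems.
\end{abstract}

\section{Introduction}

In a Promise Constraint Satisfaction Problem (PCSP), each constraint has a strict form and a relaxed form. For Boolean predicates $A\subseteq B\subseteq\{0,1\}^k$, the task in $\PCSP(A,B)$ is to tell instances that are satisfiable with respect to $A$ from those that are unsatisfiable even with respect to $B$. The framework goes back to Austrin, Guruswami and H\aa stad \cite{AGH17}, and Barto, Bul\'in, Krokhin and Opr\v{s}al \cite{BBKO21} describe its algebraic theory. When $A=B$ the complexity is given by Schaefer's theorem \cite{Sch78}, but the general Boolean case remains open.

Austrin, H\aa stad and Martinsson \cite{AHM26} proposed to fix $A$ and ask whether this promise helps at all. They call $A$ \emph{promise-useful} if some non-trivial $B$ gives a tractable problem, and \emph{promise-useless} otherwise. The question has four settings, since we may allow negated variables (the \emph{folded} settings) and we may allow constants (the \emph{idempotent} settings). Their Theorem~1.1 states that in all four, a random predicate with $\omega(k\cdot2^{5k/6})$ satisfying assignments is promise-useless with high probability. That theorem is the subject of this paper. We do not revisit their computer-assisted classification of predicates of arity at most five.

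Without promises, \L uczak and Ne\v{s}et\v{r}il \cite{LN06} had shown that a random relation almost surely defines an NP-complete CSP. More recently, Nakajima, Verwimp and \v{Z}ivn\'y \cite{NVZ26} studied promise-usefulness over larger domains, and Filmus \cite{Fil26} studied when promise polymorphisms are all trivial. We know of no proof of the theorem on random promises other than the one in \cite{AHM26}.

\subsection{Results}

Like \cite{AHM26}, we assume $\mathrm{P}\neq\mathrm{NP}$ whenever we call a predicate useless.

\begin{theorem}[Informal version of Corollary~\ref{cor:useless}]\label{thm:intro}
Let $s=\omega(k\cdot2^{k/3})$. Almost every $k$-ary Boolean predicate with $s$ satisfying assignments is promise-useless in each of the four settings.
\end{theorem}

The formal statements in \cite{AHM26} (Theorem~7.1 and Corollary~7.6) use a slightly different random model, and also show that all polymorphisms are dictators. We recover both statements with better bounds. We also show that $1/3$ is the optimal exponent for the conclusion about polymorphisms.

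\subsection{Overview of Techniques}

The proof in \cite{AHM26} first reduces to polymorphisms of six variables. It splits such a function into a parity and a remainder. Pure parities are excluded by one probabilistic lemma, and the other functions by a second lemma, which is used to fill in an obstruction column by column. NP-hardness then comes from the general theory of polymorphisms. The non-folded case needs changes to the construction, which are sketched in a remark.

Our starting point is that three variables are enough. Apart from dictators there are only ten folded functions of three variables, and each is a majority or a parity up to negations. We call $A$ \emph{saturated} if each of the ten, applied bitwise to triples from $A$, produces every string in $\{0,1\}^k$. A single calculation, covering all ten functions, shows that a random predicate is saturated. A single gadget, covering all $B$ and all four settings, shows that a saturated predicate is useless.

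The tools are standard. The gadget is the usual long code construction (see \cite[Section~3]{BBKO21}) with three labels. The calculation follows the textbook second moment argument for small subgraphs of random graphs \cite{AS16}. The special role of ternary majority and parity is familiar from the work of Post and Schaefer, and the plan of showing that a random relation has only trivial polymorphisms is that of \cite{LN06,AHM26}. Our contribution is the saturation condition, and the shorter proof and better exponent that it gives.

\subsection{Organization}

Section~\ref{sec:prelim} has the definitions. Section~\ref{sec:hard} shows that saturated predicates are useless, and Section~\ref{sec:random} shows that random predicates are saturated. The proof of Theorem~\ref{thm:intro} is complete at Corollary~\ref{cor:useless}. The two subsections that follow it treat the other random model and polymorphisms of higher arity. Section~\ref{sec:concl} discusses what remains open.

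\section{Preliminaries}\label{sec:prelim}

A predicate of arity $k$ is a subset $A\subseteq\{0,1\}^k$. We write $A^\ell$ for the set of $k\times\ell$ matrices with all columns in $A$, and $M_1,\dots,M_k$ for the rows of such a matrix $M$. For $f:\{0,1\}^\ell\to\{0,1\}$ put
\[
f(M)=(f(M_1),\dots,f(M_k))\qquad\text{and}\qquad f(A^\ell)=\{f(M):M\in A^\ell\}.
\]
The operations $\neg$ and $\oplus$ act bitwise on strings. The function $f$ is \emph{folded} if $f(\neg r)=\neg f(r)$ for all $r$. It is a \emph{dictator} if it has the form $f(r)=r_j$ or the form $f(r)=\neg r_j$.

\subsection{PCSPs and Promise-usefulness}

An instance of $\PCSP(A,B)$, where $A\subseteq B$, is a list of $k$-tuples of variables, with repetitions allowed. It is a Yes-instance if some Boolean assignment puts every tuple in $A$, and a No-instance if no assignment puts every tuple in $B$. The tuples may also contain negated variables in the folded settings, and constants in the idempotent settings.

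Following \cite{AHM26}, we call $B$ \emph{non-trivial} in the folded settings if $B\neq\{0,1\}^k$, and in the non-folded settings if $0^k,1^k\notin B$. The predicate $A$ is \emph{promise-useless} if there is no non-trivial $B\supseteq A$ for which $\PCSP(A,B)$ is solvable in polynomial time. Allowing constants only adds instances, so it suffices to prove hardness without them. We do not use constants below.

A \emph{polymorphism} of $\PCSP(A,B)$ is a function $f$ with $f(A^\ell)\subseteq B$, which in the folded setting must also be folded. We use just one result from the literature.

\begin{fact}[Schaefer \cite{Sch78}]\label{fact:13}
The following problem, 1-in-3-SAT, is NP-hard. Given a list of clauses $(u,v,w)\in\{1,\dots,N\}^3$, decide whether there is a $y\in\{0,1\}^N$ such that exactly one of $y_u,y_v,y_w$ is $1$ in every clause.
\end{fact}

\subsection{Standard Boolean Functions}

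Let $\Maj$ and $\Par$ be the majority and the parity of three bits. Let $\F$ consist of the eight functions $r\mapsto\Maj(r\oplus c)$ with $c\in\{0,1\}^3$, together with $\Par$ and $\neg\Par$.

\begin{claim}\label{claim:sixteen}
A folded function of three variables is a dictator or belongs to $\F$.
\end{claim}

\begin{proof}
Such a function is determined by its values on the four inputs with $r_1=0$, so there are $16$ of them. The six dictators and the ten members of $\F$ are folded and distinct.
\end{proof}

\section{A Hardness Condition}\label{sec:hard}

\begin{definition}
A predicate $A\subseteq\{0,1\}^k$ is \emph{saturated} if $f(A^3)=\{0,1\}^k$ for every $f\in\F$.
\end{definition}

\begin{theorem}\label{thm:hard}
If $A$ is saturated then, in each of the four settings, $\PCSP(A,B)$ is NP-hard for every non-trivial $B\supseteq A$.
\end{theorem}

We first determine the polymorphisms of arity three.

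\begin{lemma}\label{lem:ternary}
If $A$ is saturated and $B\supseteq A$ is non-trivial, then every polymorphism $f:\{0,1\}^3\to\{0,1\}$ of $\PCSP(A,B)$ is a dictator.
\end{lemma}

\begin{proof}
Since $f(A^3)\subseteq B\neq\{0,1\}^k$, we have $f\notin\F$. By Claim~\ref{claim:sixteen} it is enough to show that $f$ is folded, and this needs proof only in the non-folded setting. There, $f(M)$ is never a constant string for $M\in A^3$. Taking three equal columns shows that $f(000)\neq f(111)$.

Suppose that $f(r)=f(\neg r)$, and choose the bit $c$ so that $f(ccc)$ has this same value. Three strings $a,a',a''\in A$ have bitwise majority $c^k$, so in each coordinate at least one of $a$ and $a'$ equals $c$. Let column $j$ of $M$ be $a$ if $r_j=1$, and $a'$ otherwise. Every row of $M$ is $r$, $\neg r$ or $ccc$. Hence $f(M)$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
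We reduce from 1-in-3-SAT, using the symbols $x_i$ and $\overline{x}_i$ for $0\le i\le N$. In the folded setting $\overline{x}_i$ is the negation of $x_i$, and in the non-folded setting it is a separate variable. For a clause $(u,v,w)$, label the points of $\{0,1\}^3$ as follows.
\[
\begin{array}{c|cccccccc}
r&000&100&010&001&111&011&101&110\\\hline
\lambda(r)&x_0&x_u&x_v&x_w&\overline{x}_0&\overline{x}_u&\overline{x}_v&\overline{x}_w
\end{array}
\]
Replace the clause by the tuples $(\lambda(M_1),\dots,\lambda(M_k))$ for all $M\in A^3$. As $A$ is fixed, this is a constant number of tuples per clause.

Suppose that $y$ solves the 1-in-3-SAT instance. Set $x_0=0$ and $x_i=y_i$ for $i\ge1$, and give each $\overline{x}_i$ the value opposite to $x_i$. If the true variable of a clause is its $j$th one, then $\lambda(r)$ gets the value $r_j$ for every $r$. The tuple of $M$ therefore evaluates to column $j$ of $M$, which is in $A$.

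Conversely, suppose that an assignment $\alpha$ puts every tuple in $B$. For each clause, $f=\alpha\circ\lambda$ satisfies $f(A^3)\subseteq B$, and in the folded setting it is folded. By Lemma~\ref{lem:ternary} it is a dictator, so exactly one of $f(100),f(010),f(001)$ differs from $f(000)$. Thus $y_i=\alpha(x_i)\oplus\alpha(x_0)$ solves the 1-in-3-SAT instance.
\end{proof}

\section{Asymptotic Bounds for Random Predicates}\label{sec:random}

\begin{theorem}\label{thm:random}
Let $A$ be a uniformly random subset of $\{0,1\}^k$ of size $s$. Then
\[
\Pr[A\text{ is not saturated}]\le 12\cdot2^k\exp\bigl(-s2^{-k/3}/48\bigr).
\]
\end{theorem}

The proof repeats an experiment that succeeds with constant probability. Let $n=\lceil2^{k/3}\rceil$.

\begin{lemma}\label{lem:moment}
Fix $f\in\F$ and $b\in\{0,1\}^k$. Draw three lists of $n$ strings from $\{0,1\}^k$, all uniformly and independently. With probability at least $1/8$, some matrix $M$ whose $j$th column comes from the $j$th list, for $j=1,2,3$, satisfies $f(M)=b$.
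\end{lemma}

\begin{proof}
Let $X$ count the choices of columns, out of $n^3$, that give $f(M)=b$. A folded function is balanced, so $\E X=n^32^{-k}$.

Let $r,r'\in\{0,1\}^3$ be uniform strings that share $d$ specified bits and are otherwise independent. The probability $q_d$ that $f(r)=f(r')$ is as follows.
\[
\begin{array}{l|cccc}
d&0&1&2&3\\\hline
\text{parities}&1/2&1/2&1/2&1\\
\text{majorities}&1/2&5/8&3/4&1
\end{array}
\]
Indeed, a majority agrees with a given input with probability $3/4$, so $q_1=(3/4)^2+(1/4)^2$. Two inputs decide it with probability $1/2$, so $q_2=1/2+1/4$. The other entries are immediate. Since $(5/4)^3<2$ and $(3/2)^3<4$, we always have $2q_d\le2^{d/3}$.

As $f$ is folded, each of the common values $0$ and $1$ has probability $q_d/2$. The $k$ rows are independent. Hence two choices that select the same entry from exactly $d$ of the lists both succeed with probability
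\[
(q_d/2)^k\le 2^{dk/3}4^{-k}\le n^d4^{-k}.
\]
There are at most $\binom3dn^{6-d}$ such ordered pairs, so
\[
\E [X^2]\le\sum_{d=0}^3\binom3dn^64^{-k}=8(\E X)^2.
\]
By Cauchy--Schwarz, $\Pr[X>0]\ge(\E X)^2/\E [X^2]\ge1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Generate $A$ by drawing independent uniform strings until $s$ distinct ones have appeared. The first $s$ draws all lie in $A$, and they supply $m=\lfloor s/(3n)\rfloor$ independent copies of the experiment in Lemma~\ref{lem:moment}. Thus $\Pr[b\notin f(A^3)]\le(7/8)^m$ for each $f$ and $b$. A union bound over the $10\cdot2^k$ pairs $(f,b)$ gives the theorem, because $m\ge s2^{-k/3}/6-1$, $7/8\le e^{-1/8}$ and $10\cdot 8/7<12$.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:random} together give the main result.

\begin{corollary}\label{cor:useless}
Let $s=\omega(k\cdot2^{k/3})$, and let $A$ be a uniformly random subset of $\{0,1\}^k$ of size $s$. With probability $1-2^{-\omega(k)}$, the predicate $A$ is promise-useless in all four settings.
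\end{corollary}

\subsection{Independently Chosen Assignments}

Let $\mathcal{A}_{k,p}$ be the distribution in which each string belongs to $A$ independently with probability $p<1$. This is the model of \cite[Section~7]{AHM26}, where one also conditions on $0^k\notin A$.

\begin{corollary}\label{cor:binomial}
With or without conditioning on $0^k\notin A$, a predicate $A\sim\mathcal{A}_{k,p}$ fails to be saturated with probability at most $24\cdot2^k\exp(-p2^{2k/3}/192)$. In particular, if $p=\omega(k2^{-2k/3})$, then $A$ is promise-useless in all four settings with probability $1-2^{-\omega(k)}$.
\end{corollary}

\begin{proof}
Put $\theta=2^{-k/3}/48$, so that $1-e^{-\theta}\ge\theta/2$. Given its size, $A$ is uniform. By Theorem~\ref{thm:random}, the unconditioned failure probability is at most
\[
12\cdot2^k\E\bigl[e^{-\theta|A|}\bigr]=12\cdot2^k\bigl(1-p(1-e^{-\theta})\bigr)^{2^k}\le12\cdot2^k\exp(-p2^{2k/3}/96).
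\]
Adding strings preserves saturation, so replacing $p$ by $p/2$ can only increase the conditional failure probability. After this replacement the event $0^k\notin A$ has probability at least $1/2$, and conditioning on it costs at most a factor $2$.
\end{proof}

\subsection{Threshold for Having Only Dictators}

The reduction did not need polymorphisms of more than three variables, but these are easy to determine. The argument is the finite case of the characterization of ultrafilters by three-part partitions, due to Galvin and Horn \cite{GH70} (see \cite[Proposition~1.5]{Lei13}).

\begin{claim}\label{claim:all}
If $A$ is saturated and $B\supseteq A$ is non-trivial, then every polymorphism of $\PCSP(A,B)$ is a dictator.
\end{claim}

\begin{proof}
View the inputs of a polymorphism $f$ as subsets of its variables, and call $S$ \emph{large} if $f(S)\neq f(\emptyset)$. Partition the variables into three possibly empty parts, and identify the variables within each part. The result is a ternary polymorphism, hence a dictator by Lemma~\ref{lem:ternary}. So exactly one of the three parts is large. In particular, exactly one of $S$ and its complement $\overline S$ is large.

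Let $S$ be a minimal large set. If $S$ could be split into non-empty sets $S_1$ and $S_2$, then none of $S_1,S_2,\overline S$ would be large. Hence $S=\{j\}$ for some $j$. A set disjoint from $\{j\}$ is not large, and so its complement is. Thus the large sets are exactly those that contain $j$.
\end{proof}

Take $B=\OR=\{0,1\}^k\setminus\{0^k\}$ in the folded setting. For $k\ge16$ the bound of Corollary~\ref{cor:binomial} is at most $24\cdot2^k\exp(-p2^{k/6})$, so Claim~\ref{claim:all} implies \cite[Theorem~7.1]{AHM26}. The next claim shows that dictators stop being the only polymorphisms once $s=o(2^{k/3})$.

\begin{claim}\label{claim:tight}
Let $A$ be a uniformly random subset of $\{0,1\}^k$ of size $s$. With probability at least $1-s^32^{-k}$, we have $A\subseteq\OR$ and $\Par$ is a polymorphism of $\PCSP(A,\OR)$.
\end{claim}

\begin{proof}
The set $\Par(A^3)$ contains $A$ and has at most $s^3$ elements. Translating $A$ by a fixed string preserves its distribution and translates $\Par(A^3)$ by the same string. So all strings are equally likely to lie in $\Par(A^3)$, and $0^k$ does so with probability at most $s^32^{-k}$.
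\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The authors of \cite{AHM26} suggest that polynomially many satisfying assignments may already make a random predicate useless, and this remains open. Claim~\ref{claim:tight} gives no algorithm for predicates with fewer than $2^{k/3}$ satisfying assignments. It does show that a hardness proof with an exponent below $1/3$ must cope with polymorphisms other than dictators.

\end{document}
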